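\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\pa}{\partial}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Index-positive contact forms from flexible surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D10, 53D35, 37J55}

\begin{document}

\begin{abstract}
Let $W$ be a flexible Weinstein domain of dimension $2n\ge 6$ with $c_1(W)=0$. Lazarev showed that for each action bound there is a contact form on $\pa W$ whose contractible Reeb orbits below that bound have positive degree. We remove the action bound: $\pa W$ carries one non-degenerate contact form for which every closed orbit has Conley--Zehnder index at least $1$, and for which the index grows at least linearly with the action. In particular $\pa W$ is dynamically convex in Lazarev's sense, and not only asymptotically so. This follows from a surgery theorem for contact forms whose linearized Reeb flow rotates at a positive rate.
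\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Lower bounds on the indices of Reeb orbits are a standard way to keep holomorphic curves from degenerating. A non-degenerate contact form on a closed $(2n-1)$-manifold with $c_1=0$ is \emph{index-positive} if $\CZ(\gamma)+n-3>0$ for each contractible closed orbit $\gamma$, see \cite[Section 9.5]{CO}. Lazarev \cite{L} calls such forms \emph{dynamically convex}. We avoid that name, since it is also used for the stronger condition $\CZ\ge n+1$, which among simply connected flexibly fillable manifolds holds only on the standard sphere \cite{KO}.

Index-positivity is hard to carry through a Legendrian surgery. By Bourgeois--Ekholm--Eliashberg \cite{BEE} and Ekholm \cite[Theorem 1.2]{E}, the new orbits below a given action correspond to cyclic words of Reeb chords of the attaching link, provided the handle is thin enough. For a fixed handle this says nothing about long orbits. Lazarev points out in \cite[Section 3]{L} that, for this reason, the orbits on the boundary of a flexible domain are not all under control. He therefore introduced \emph{asymptotic} dynamical convexity, which asks for forms $\alpha_1\ge\alpha_2\ge\dots$ and numbers $D_j\to\infty$ such that the index condition holds for the $\alpha_j$-orbits of action less than $D_j$. He proved that this weaker property survives flexible surgery \cite[Theorems 3.15, 3.17, 3.18]{L}. For subcritical fillings, Yau \cite{Y} had earlier shown that the orbits which leave the handles can be given large index, see also Espina \cite{Es}. With critical handles present, the existence of a single index-positive form has to our knowledge remained open, and recent work such as \cite[Proposition 4.10]{Z} still uses an action bound. We show that such a form exists.

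We write $\act(\gamma)$ for the action of an orbit segment $\gamma$. A \emph{grading} of a symplectic manifold or of a contact structure is a homotopy class of trivializations of its complex determinant bundle. It assigns an index to every closed orbit, which for contractible orbits is the usual one.

\begin{thm}\label{t:main}
Let $W$ be a flexible Weinstein domain of dimension $2n\ge 6$ with $c_1(W)=0$, and fix any grading of $W$. Then the contact manifold $\pa W$ has a non-degenerate contact form such that, for some constants $c>0$ and $C$, every closed Reeb orbit $\gamma$ satisfies
\[
\CZ(\gamma)\ge 1\qquad\text{and}\qquad \CZ(\gamma)\ge c\,\act(\gamma)-C.
\]
In particular, this form is index-positive and has finitely many orbits of each index.
\end{thm}

The bound $1$ is optimal whenever $H^n(W;\Z)\neq 0$, see Remark \ref{r:sharp}. Lazarev \cite[Section 1.2]{L} proved that each almost contact class as in the next statement contains infinitely many different flexibly fillable contact structures. Hence we get:

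\begin{cor}\label{c:almost}
Let $(Y,J)$ be a closed almost contact manifold of dimension at least $5$ with $c_1=0$ that has an almost Weinstein filling. Then the class of $J$ contains infinitely many pairwise non-contactomorphic contact structures with index-positive contact forms.
\end{cor}

We now describe the steps of the proof. In Section \ref{S:index} we introduce the condition that is propagated from handle to handle. A contact form on a closed graded contact manifold is \emph{uniformly positive} if along each orbit segment $\gamma$, closed or not, the linearized flow increases the phase of Lagrangian planes by at least $c\,\act(\gamma)-C$, for fixed $c>0$ and $C$. This is essentially the positive case of the strong index-definiteness of Moreno and van Koert \cite{MvK}. The form is \emph{$\nu$-positive} if, in addition, every closed orbit has $\CZ_-\ge\nu$, where $\CZ_-$ is the lower semicontinuous extension of the Conley--Zehnder index. Throughout the paper $n\ge 3$. Theorem \ref{t:main} is a consequence of the following surgery theorem.

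\begin{thm}\label{t:surgery}
Let $W^{2n}$ be a graded flexible Weinstein cobordism from $Y_-$ to $Y_+$ with handles of index at most $k$. If $Y_-$ has a $\nu$-positive contact form, then $Y_+$ has a $\min(\nu,n-k+1)$-positive contact form.
\end{thm}

We do not know whether index-positivity alone, without uniform positivity, is preserved.

In Section \ref{S:model} we study a rescalable model handle, and in Section \ref{S:orbits} we estimate the indices of all orbits after surgery. We do not classify the long orbits. We cut them at the handle into pieces and use a superadditive Maslov index. Long pieces gain enough to absorb bounded errors. Consecutive short pieces follow a word of chords, and for them we prove an estimate with no error term, so that the word may be arbitrarily long. For critical handles the result is as follows; it does not use looseness. The degree of a chord is its Chekanov--Eliashberg degree, extended lower semicontinuously to degenerate chords.

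\begin{thm}\label{t:leg}
Let $\alpha$ be a $\nu$-positive form on $Y^{2n-1}$. Let $\Lambda\subset Y$ be a graded link of Legendrian spheres all of whose Reeb chords have degree at least $\kappa$, where $\kappa\ge1$. Then the result of Legendrian surgery on $\Lambda$ has a $\min(\nu,\kappa)$-positive contact form.
\end{thm}

In Section \ref{S:loose} we verify this hypothesis for loose spheres. The idea of raising the degree of a chord by zig-zags at its end point, and then applying Murphy's h-principle, is Lazarev's \cite{L}, who used it below an action bound. Zig-zags also create long chords whose degrees are shifted down. We control these by rescaling one fixed model.

\begin{thm}\label{t:loose}
Let $\alpha$ be a non-degenerate uniformly positive form on $Y^{2n-1}$. Every loose Legendrian sphere in $Y$ is Legendrian isotopic to one all of whose Reeb chords have degree at least $1$.
\end{thm}

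Theorems \ref{t:surgery} and \ref{t:main} are deduced in Section \ref{S:proofs}.

\section{Indices of orbit segments}\label{S:index}
This section collects the index inequalities that we need, and shows that our positivity conditions are stable under perturbation. We write $m=n-1$.

\subsection{Graded Lagrangian planes}
Let $V$ be a symplectic vector space of dimension $2m$ with a compatible complex structure and a unit complex volume form $\Omega$. As in \cite{S}, a \emph{graded Lagrangian} is a Lagrangian subspace $\ell$ together with a \emph{phase} $\theta(\ell)\in\R$ such that $e^{2\pi i\theta(\ell)}=\Omega(e_1,\dots,e_m)^2$ for an orthonormal basis of $\ell$. Graded Lagrangians form the universal cover of the Lagrangian Grassmannian. We write $\ell[j]$ for $\ell$ with phase raised by $j\in\Z$, and we give $e^{i\pi t}\ell$ the phase $\theta(\ell)+mt$. A \emph{graded isomorphism} is a linear isomorphism which preserves the symplectic form up to a positive factor, together with a lift to these covers.

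For graded Lagrangians $a$ and $b$ there is an orthonormal basis $e_j$ of $a$, and there are numbers $t_j\in(0,1]$, unique up to order, such that the vectors $e^{i\pi t_j}e_j$ span $b$. Define
\begin{equation}\label{e:ind}
\ind(a,b)=\theta(b)-\theta(a)-\sum_{j=1}^m t_j\ \in\ \Z .
\end{equation}
For example, if $m=1$, then $\ind(a,e^{i\pi t}a)$ equals $0$ for $0<t\le1$ and $-1$ for $-1<t\le 0$. For a path $b_t$, $0\le t\le1$, the relation to the Robbin--Salamon index \cite{RS} is
\begin{equation}\label{e:RS}
\ind(a,b_1)-\ind(a,b_0)=\mu_{\rm RS}(b_t,a)-\tfrac12\bigl(\dim (a\cap b_1)-\dim (a\cap b_0)\bigr).
\end{equation}
Indeed, both sides depend only on the graded end points and are additive under concatenation, and they agree on paths that rotate the lines $\R e_j$.

The next lemma is standard Maslov index theory. Part (5) is a form of the comparison between periodic and Dirichlet indices, compare \cite{D}.

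\begin{lma}\label{l:ind}
The index has the following properties.
\begin{enumerate}
\item It is invariant under graded isomorphisms and additive under direct sums, and $\ind(a[i],b[j])=\ind(a,b)+j-i$.
\item It is lower semicontinuous, and locally constant on transverse pairs.
\item $\theta(b)-\theta(a)-m\le\ind(a,b)\le\theta(b)-\theta(a)$.
\item $\ind(a,c)\ge\ind(a,b)+\ind(b,c)+\dim(a\cap b)$.
\item $\CZ_-(g)\ge\ind(\ell,g\ell)$ for each graded symplectic automorphism $g$ and each $\ell$.
\end{enumerate}
\end{lma}

\begin{proof}
Invariance follows from \eqref{e:RS} and $\ind(a,a)=-m$. The rest of (1)--(3) is read off from \eqref{e:ind}.

For (4), suppose first that $a,b,c$ are pairwise transverse. Shifts cancel, so by (1) we may take $a=\R^m$, $c=e^{i\pi/2}\R^m$, and $b$ a sum of lines $e^{\pm i\pi/4}\R$. Each such line contributes $0$ or $1$ to $\ind(a,c)-\ind(a,b)-\ind(b,c)$. In general, put $b'=e^{i\pi\eta}b$ and $c'=e^{-i\pi\eta}c$ with $\eta>0$ small. Then $a,b',c'$ are pairwise transverse, and
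\[
\ind(a,c')=\ind(a,c),\quad \ind(a,b')=\ind(a,b)+\dim(a\cap b),\quad \ind(b',c')=\ind(b,c).
\]
This proves (4).

In (5) we may assume by (2) that $g$ is non-degenerate. We work in $(V\oplus V,-\omega\oplus\omega)$. Grade the diagonal $\Delta$ and $Q=\ell\times\ell$ arbitrarily, and grade $\Gr(g)$ by the path $\Gr(g_t)$, where $g_t$ joins the identity to $g$. By \eqref{e:RS},
\[
\CZ(g)=\mu_{\rm RS}(\Gr(g_t),\Delta)=\ind(\Delta,\Gr(g))+m.
\]
We have $\mu_{\rm RS}(\Gr(g_t),Q)=\mu_{\rm RS}(g_t\ell,\ell)$ by \cite[Theorem 3.2]{RS}. So \eqref{e:RS} also gives
\[
\ind(Q,\Gr(g))-\ind(Q,\Delta)=\ind(\ell,g\ell)+m.
\]
Since $\dim(\Delta\cap Q)=m$, formula \eqref{e:ind} gives $\ind(\Delta,Q)+\ind(Q,\Delta)=-3m$. Applying (4) to $\Delta,Q,\Gr(g)$ we get $\ind(\Delta,\Gr(g))\ge\ind(\ell,g\ell)-m$, which is (5).
\end{proof}

By (1) and (4), composable graded isomorphisms $\Phi_1$ and $\Phi_2$ satisfy
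\begin{equation}\label{e:super}
\ind(\ell_3,\Phi_2\Phi_1\ell_1)\ \ge\ \ind(\ell_3,\Phi_2\ell_2)+\ind(\ell_2,\Phi_1\ell_1).
\end{equation}

\subsection{Uniformly positive forms}
Let $(Y,\xi)$ be a compact graded contact manifold of dimension $2m+1$ with contact form $\alpha$ and Reeb field $R$. The graded Lagrangians in $\xi$ form a bundle over $Y$ with a phase function $\theta$. Other choices of complex structure and volume form change $\theta$ by a bounded function. A contact type hypersurface in a graded symplectic manifold is graded by identifying gradings of $\ell\subset\xi$ with gradings of $\ell\oplus\R R$.

The linearized flow along an orbit segment $\gamma$ lifts by continuity to a graded isomorphism $\Phi_\gamma$. Put
\[
\rho(\gamma)=\min_\ell\bigl(\theta(\Phi_\gamma\ell)-\theta(\ell)\bigr).
\]
This is continuous in $\gamma$ and superadditive under concatenation. The form $\alpha$ is \emph{uniformly positive} if there are $c>0$ and $C$ with $\rho(\gamma)\ge c\,\act(\gamma)-C$ for all segments $\gamma$.

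For any two graded Lagrangians $a$ and $\ell$ at the start point, Lemma \ref{l:ind} gives
\[
\theta(\Phi_\gamma\ell)-\theta(\Phi_\gamma a)\ge\ind(a,\ell)\ge\theta(\ell)-\theta(a)-m.
\]
Thus $\rho(\gamma)\le\theta(\Phi_\gamma a)-\theta(a)\le\rho(\gamma)+m$. Hence, for any graded Lagrangian $b$ at the end point,
\begin{equation}\label{e:rho}
\bigl|\ind(b,\Phi_\gamma a)-\rho(\gamma)\bigr|\ \le\ |\theta(a)-\theta(b)|+m.
\end{equation}
In particular, by Lemma \ref{l:ind}\,(5), closed orbits satisfy
\begin{equation}\label{e:CZrho}
\CZ_-(\gamma)\ge\rho(\gamma)-m.
\end{equation}

A Legendrian $\Lambda$ is \emph{graded} if its tangent spaces are continuously graded. A sphere of dimension $m\ge2$ has a grading, unique up to shift. The \emph{degree} of a Reeb chord $\gamma$ from $\gamma^-$ to $\gamma^+$ is
\begin{equation}\label{e:degree}
|\gamma|=\ind\bigl(T_{\gamma^+}\Lambda,\ \Phi_\gamma T_{\gamma^-}\Lambda\bigr)+m-1.
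\end{equation}
The chord is \emph{transverse} if the two planes in \eqref{e:degree} are transverse. In that case $|\gamma|$ is the usual Chekanov--Eliashberg degree.

\subsection{Perturbations}

\begin{lma}\label{l:open}
Let $\alpha$ be $\nu$-positive. Then so is every contact form $\alpha'$ for $\xi$ which is $C^\infty$-close to $\alpha$. If moreover all chords of a closed graded Legendrian $\Lambda$ have degree at least $\kappa$, then the same holds for all pairs $(\alpha',\Lambda')$ close to $(\alpha,\Lambda)$.
\end{lma}

\begin{proof}
Choose $T$ so that $\rho\ge2$ on $\alpha$-segments of action $T$. For $\alpha'$ close to $\alpha$ we have $\rho\ge1$ on segments of action $T$, and $\rho$ is uniformly bounded on shorter ones. By superadditivity, all these $\alpha'$ are uniformly positive with common constants. By \eqref{e:rho} and \eqref{e:CZrho}, an orbit or chord that violates the required bound therefore has uniformly bounded action. Its action is also bounded away from zero. A sequence of violations with $(\alpha',\Lambda')\to(\alpha,\Lambda)$ would thus subconverge to an orbit or chord for $(\alpha,\Lambda)$. By lower semicontinuity the limit would violate the bound too.
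\end{proof}

Call a closed Legendrian $\Lambda$ \emph{generic} if all its chords are transverse and each Reeb trajectory $\R\to Y$ meets $\Lambda$ at no more than two times. Then there are finitely many chords below any action, and distinct chords have distinct end points. Moreover, no end point of a chord is the start point of a chord.

\begin{lma}\label{l:generic}
Let $\alpha$ be non-degenerate and let $S\subset Y$ be a closed isotropic submanifold. After a $C^\infty$-small contact isotopy, $S$ has no chords if $\dim S<m$, and is generic if $\dim S=m$.
\end{lma}

\begin{proof}
Fix $T$. There are finitely many closed orbits of action at most $T$, and we may move $S$ off them. A segment of action at most $T$ then meets $S$ in distinct points at distinct times. Near these points $S$ can be moved independently, in any direction, by contact isotopies with small support. By parametric transversality, after a small perturbation the chords of action at most $T$ are transversely cut out of dimension $2\dim S-2m$. For $\dim S=m$, the segments meeting $S$ three times are likewise cut out of dimension $-m$, so there are none. These conditions are open and dense for each $T$. Baire's theorem completes the proof.
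\end{proof}

\section{The local model}\label{S:model}
Here we describe the handle and the linearized Reeb flow through it. We use the flat version of Weinstein's model \cite{W}, as in \cite{vK}. All thin handles are rescalings of a single one, which makes the estimates uniform.

\subsection{The handle and its rescalings}
Let $1\le k\le n$ and $d=n-k$. On $\R^k\times\R^k\times\C^d$ with coordinates $(x,y,w)$, take the symplectic form $\omega=dx\wedge dy+\omega_{\rm st}$, the constant grading, and the Liouville field
\[
Z=2x\cdot\pa_x-y\cdot\pa_y+\tfrac12 w\cdot\pa_w .
\]
Put $\lambda=\iota_Z\omega$ and $u=|x|^2+|w|^2$. Fix a smooth function $h$ with $h(u)=u-1$ for $u\le\frac32$, $h'(u)>0$ for $u<3$, and $h(u)=1$ for $u\ge3$. Let
\[
V_-=\{|y|=1\},\qquad V=\{K=0\},\quad\text{where } K=\tfrac12\bigl(h(u)-|y|^2\bigr).
\]
These hypersurfaces agree where $u\ge3$. On $V$ we have
\[
dK(Z)=h'(u)\bigl(2|x|^2+\tfrac12|w|^2\bigr)+|y|^2>0.
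\]
The region $\{h(u)\le|y|^2\le1,\ u\le3\}$ between them is a Weinstein $k$-handle with attaching sphere $S=\{x=0,\ w=0,\ |y|=1\}$. The Reeb field of $\lambda|_V$ is a positive multiple of the Hamiltonian field of $K$,
\begin{equation}\label{e:flow}
\dot x=y,\qquad \dot y=h'(u)\,x,\qquad \dot w=i\,h'(u)\,w.
\end{equation}

On $V_-$ we use the coordinates $q=y$, $z=x\cdot y$, and $p=x-zy$. They identify $V_-$ with $\R\times T^*S\times\C^d$, with contact form $dz+p\cdot dq+\lambda_{\rm st}$ and Reeb field $\pa_z$. We identify the contact planes with $T(T^*S)\oplus\C^d$ by projecting along $\pa_z$. Let
\[
B=\{|z|\le2,\ |p|\le2,\ |w|\le2\}\subset V_-.
\]
Its interior contains $V_-\cap\{u\le3\}$. Let $B'\subset V$ be the compact set with $V\setminus B'=V_-\setminus B$. Orbits enter $B'$ only through the \emph{bottom face} $z=-2$ and leave only through the \emph{top face} $z=2$. A \emph{pass} is an orbit segment in $B'$ from the bottom face to the top face.

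For $0<s\le1$ let
\[
\delta_s(x,y,w)=(sx,\,y,\,\sqrt s\,w).
\]
Then $\delta_s^*\lambda=s\lambda$. The map $\delta_s$ preserves $V_-$, where it is $(z,q,p,w)\mapsto(sz,q,sp,\sqrt s\,w)$. Put $B_s=\delta_s(B)$ and $B_s'=\delta_s(B')$. We speak of faces and passes of $B'_s$ as well. We grade $\delta_s$ by continuity from $s=1$. It conjugates the graded linearized flows of $B'$ and $B'_s$ and multiplies actions by $s$.

Let $E$ be the field of Lagrangian planes on $V_-$ spanned by the fibers of $T^*S$ and by $\R^d\subset\C^d$. Then $E\oplus\R\pa_z$ is the constant plane $\R^k_x\oplus\R^d$, and we give $E$ a constant grading. The graded field $E$ is invariant under $\delta_s$.

\subsection{The Reeb flow in the handle}
The Lyapunov function $x\cdot y$ in the next proof is used in the same way in \cite{C}.

\begin{lma}\label{l:model}
There are $c_0>0$ and $C_0$ such that the following hold.
\begin{enumerate}
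\item Every closed orbit in $B'$ has $\CZ_-\ge n-k+1$. If $k=n$, then there are no closed orbits in $B'$, and the segments in $B'$ have bounded action.
\item Every segment $\gamma$ in $B'$ has $\rho(\gamma)\ge c_0\act(\gamma)-C_0$.
\item For each $s\in(0,1]$, every pass $\gamma$ of $B'_s$ has $\ind(E,\Phi_\gamma E)\ge c_0\act(\gamma)-C_0$.
\end{enumerate}
\end{lma}

\begin{proof}
Along \eqref{e:flow} we have
\[
\tfrac{d}{dt}(x\cdot y)=|y|^2+h'(u)|x|^2\ge0.
\]
On $V$, $y=0$ implies $u=1$. So the derivative vanishes exactly on $\Sigma=\{x=y=0,\ |w|=1\}$, which is empty if $k=n$. All closed orbits lie in $\Sigma$.

Near $\Sigma$ the flow \eqref{e:flow} is linear, and each orbit in $\Sigma$ closes up at the times $2\pi j$. Along $\Sigma$ the contact plane is $\R^{2k}\oplus\xi_\Sigma$, where $\xi_\Sigma$ is the standard contact plane of the sphere $\Sigma$. Take $\ell=\R^k_x\oplus\ell_0$ with $\ell_0\subset\xi_\Sigma$ Lagrangian. The plane $\ell\oplus\R R$ is transported by the linear flow. In time $2\pi j$ this turns $\R^k_x$ positively, through an angle less than $\pi/4$, to $\{y=\tanh(2\pi j)x\}$. It turns $\ell_0\oplus\R R\subset\C^d$ through $j$ full turns, which shifts the grading by $2dj$. Hence the $j$-fold orbit $\gamma$ has
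\begin{equation}\label{e:belt}
\ind(\ell,\Phi_\gamma\ell)=0+\ind(\ell_0,\ell_0)+2dj=(2j-1)d+1.
\end{equation}
Lemma \ref{l:ind}\,(5) gives the index bound in (1).

By \eqref{e:belt} and \eqref{e:rho} there is $T_1>0$ such that segments in $\Sigma$ of action $T_1$ have $\rho\ge2$. Then segments of action $T_1$ starting in some open neighborhood $O$ of $\Sigma$ have $\rho\ge1$. If $k=n$, take $T_1=1$ and $O=\emptyset$. By compactness, $x\cdot y$ increases by at least a fixed positive amount along each segment in $B'$ of action $T_1$ that starts outside $O$. Now cut any segment in $B'$ into pieces of action $T_1$ and a shorter remainder. Since $x\cdot y$ is bounded on $B'$, only a bounded number of pieces start outside $O$. Superadditivity gives (2), and for $k=n$ we get the action bound in (1).

For $s=1$, statement (3) follows from (2) and \eqref{e:rho} after increasing $C_0$. Applying $\delta_s$ preserves $\ind(E,\Phi_\gamma E)$ and does not increase action, so (3) holds for all $s\le1$.
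\end{proof}

\begin{rmk}\label{r:sphere}
The computation \eqref{e:belt} with $k=0$ shows that the round contact form on $S^{2n-1}$ is $(n+1)$-positive.
\end{rmk}

\subsection{Passing through a critical handle}
Now let $k=n$, so that $S=S^m$. Identify both faces of $B'$ with $F=\{|p|\le2\}\subset T^*S$. By Lemma \ref{l:model}\,(1), every orbit that enters $B'$ also leaves it. This defines a smooth map $\Psi\colon F\to F$. Its differential, graded by the flow, is the linearized flow along the passes. The map $\Psi$ is a Dehn twist, compare \cite{vK}. We need the following bound on its index.

\begin{lma}\label{l:twist}
If $\Psi(q,p)=(q',p')$ with $q'\ne q$, then $\ind(E,d\Psi(E))\ge-1$ at $(q,p)$.
\end{lma}

\begin{proof}
Let $p\ne0$ and $\hat p=p/|p|$. The bivector $y\wedge x=q\wedge p$ is conserved by \eqref{e:flow}. So $x$ and $y$ stay in the plane spanned by $q$ and $p$, and $y\neq0$. Since $y\wedge\dot y=h'(u)\,q\wedge p$, the vector $y$ turns monotonically from $q$ in the direction of $p$, through a total angle $\sigma\ge0$. By $O(n)$-symmetry $\sigma$ is a smooth function of $|p|$. It vanishes for $|p|\ge\sqrt3$. The components $X=x\cdot\hat p$ and $X'=y\cdot\hat p$ start at $|p|$ and $0$, and have derivatives $X'$ and $h'(u)X$. So $X'$ is non-decreasing, and therefore $\sigma<\pi$. Conservation of $y\wedge x$ now gives $\Psi=\psi_1$, where
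\[
\psi_t(q,p)=\bigl(q\cos t\sigma+\hat p\sin t\sigma,\ \ p\cos t\sigma-|p|\,q\sin t\sigma\bigr)
\]
is the Hamiltonian flow of a function of $|p|$.

The grading of $d\Psi$ and the grading of $d\psi_1$ induced by $\psi_t$ are both continuous on the connected set $F\setminus S$. Both are trivial near $\pa F$, so they agree.

Along the geodesic traced by $\psi_t$, a parallel frame splits $T(T^*S)$ into $m$ symplectic planes. Each has positively oriented coordinates $(\delta p,\delta q)$, and $E$ is the sum of the $\delta p$-axes. The map $d\psi_t$ takes the vector $(1,0)$ to
\[
\bigl(\cos t\sigma,\ |p|^{-1}\sin t\sigma\bigr)
\]
in each of the $m-1$ planes normal to the geodesic, and to $(1,\,t\sigma'(|p|))$ in the remaining plane. If $q'\neq q$, then $0<\sigma<\pi$. In each normal plane the axis then turns positively by less than $\pi$, which contributes $0$ to the index. In the last plane it turns by less than $\pi/2$ in either direction, which contributes $0$ or $-1$. This proves the lemma for $p\neq0$.

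Let $p=0$. The pass has the form $x=aq$, $y=bq$ with real functions $a$ and $b$. Since $u\ge1$ on $V$, the function $a$ stays negative. On the top face $ab=2$, so $q'=-q$. A non-zero vector in $E$ gives a solution of the linearized equations $\delta\dot x=\delta y$, $\delta\dot y=h'(u)\delta x$ orthogonal to $q$, with initial values $\delta x\ne0$ and $\delta y=0$. The function $\delta x\cdot\delta y$ has derivative $|\delta y|^2+h'(u)|\delta x|^2$, so it is positive at the exit. Thus $\delta q=\delta y\neq0$ there, and $d\Psi(E)$ is transverse to $E$. The index therefore equals its value at nearby points with $p\ne0$, and these have $q'\neq q$.
\end{proof}

Let $H\subset T(T^*S)$ be the horizontal distribution of the round metric. Use the complex structure that takes $\pa_p$ to $\pa_q$ in the splitting $E\oplus H$, and grade $H$ as $e^{-i\pi/2}E$. Along $S$ we have $H=TS$. For $0<\eta<\frac12$ put $H_\eta=e^{-i\pi\eta}H$. Then
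\begin{equation}\label{e:Heta}
\ind(H,E)=\ind(H_\eta,E)=0,\qquad\ind(E,H_\eta)=-m.
\end{equation}
The next lemma is the estimate without error term.

\begin{lma}\label{l:sharp}
Fix $\eta\in(0,\frac12)$. Let $s_j\to0$, and let $\gamma_j$ be a pass of $B'_{s_j}$. Suppose that the start points converge to $q\in S$ and the end points to $q'\in S$, where $q'\ne q$. Let $P_j$ be graded Lagrangians at the start points which converge to a graded Lagrangian $P$ transverse to $H$. Then for all large $j$,
\[
\ind(H_\eta,\Phi_{\gamma_j}P_j)\ \ge\ \ind(H,P)+m-1.
\]
\end{lma}

\begin{proof}
After a shift, $\ind(H,P)=0$. The Lagrangians transverse to $H$ form the connected space of graphs $\delta q=A\,\delta p$ with $A$ symmetric. So for large $j$, $P_j$ is such a graph, graded by continuity from $E$, and its matrix stays bounded. Likewise $H_\eta$ is such a graph, graded by continuity from $e^{-i\pi}E=E[-m]$.

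The map $\delta_s^{-1}$ preserves the graded fields $E$ and $H$ and replaces $A$ by $sA$. Pass to any subsequence along which the start points of $\delta_{s_j}^{-1}\gamma_j$ converge, say to $(q,p)\in F$. Then $\Psi(q,p)$ lies over $q'$, and
\[
\delta_{s_j}^{-1}P_j\to E,\qquad\delta_{s_j}^{-1}H_\eta\to E[-m].
\]
By invariance, lower semicontinuity, and Lemma \ref{l:twist}, for large $j$,
\[
\ind(H_\eta,\Phi_{\gamma_j}P_j)=\ind\bigl(\delta_{s_j}^{-1}H_\eta,\ d\Psi(\delta_{s_j}^{-1}P_j)\bigr)\ge\ind\bigl(E[-m],d\Psi(E)\bigr)\ge m-1.\qedhere
\]
\end{proof}

\section{Reeb orbits after surgery}\label{S:orbits}
We now attach the model handle and estimate all orbit segments of the new flow. Let $\alpha$ be a uniformly positive form on a closed graded contact manifold $Y$. We treat two cases together.
\begin{itemize}
\item[(I)] $S\subset Y$ is a framed isotropic $(k-1)$-sphere without Reeb chords, where $1\le k<n$. An extension of the grading over the handle is given. We put $\kappa=n-k+1$.
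\item[(II)] $S\subset Y$ is a generic graded link of Legendrian spheres, and all its chords have degree at least $\kappa\ge1$. Here $k=n\ge3$, so the grading extends uniquely over the handles.
\end{itemize}

\subsection{The contact forms $\alpha_s$}
By the isotropic neighborhood theorem \cite{W}, a neighborhood of each attaching sphere is identified, as a manifold with contact form, with
\[
N=\{|z|\le\epsilon,\ |p|\le\epsilon,\ |w|\le\epsilon\}\subset V_-.
\]
For a link we use one copy of the model for each component, and do not record this in the notation. For small $s$ let
\[
Y_s=(Y\setminus B_s)\cup B_s',
\]
with the contact form $\alpha_s$ given by $\alpha$ and $\lambda$. This is the result of contact surgery on $S$.

The rescaled handles shrink as $s$ decreases, so all $Y_s$ with $s\le s_0$ lie in one graded cobordism. Each component of the union of $N$ and the handles is contractible. On this union we identify the bundle of graded Lagrangians with that of the model, once and for all. Then $E$ is a graded field on $N\subset Y$ which does not depend on $s$. In case (II) the identification may be shifted on each component, and we choose it so that $H=TS$ as graded planes.

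\subsection{Steps}
An \emph{arc} is an orbit segment from a top face of $B_s$ to a bottom face which otherwise avoids $B_s$. It is a segment for both $\alpha$ and $\alpha_s$. The flow in $N$ is $\pa_z$, so an arc leaves $N$ and has action at least $\epsilon$ when $s$ is small. A \emph{step} is an arc followed by a pass. It starts and ends on top faces.

On the top faces we use the reference planes $\ell=E$ in case (I) and $\ell=H_\eta$ in case (II), where $\eta$ is chosen below. For a step $\gamma$ put
\[
I(\gamma)=\ind(\ell,\Phi_\gamma\ell).
\]

\begin{lma}\label{l:rough}
There are $c>0$ and $C\ge0$, independent of $s$ and $\eta$, such that $I(\gamma)\ge c\,\act(\gamma)-C$ for every step $\gamma$.
\end{lma}

\begin{proof}
The phase of $E$, measured in $Y$, is bounded on $N$. By uniform positivity and \eqref{e:rho}, $\ind(E,\Phi E)$ satisfies a bound of the stated form on arcs. By Lemma \ref{l:model}\,(3) it does so on passes, and by \eqref{e:super} on steps. By \eqref{e:Heta} and Lemma \ref{l:ind}\,(4), $\ind(H_\eta,\Phi H_\eta)\ge\ind(E,\Phi E)-m$.
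\end{proof}

Fix $T_0$ with $cT_0\ge4C+2\kappa$. Call a step \emph{long} if its arc has action greater than $T_0$, and \emph{short} otherwise. By Lemma \ref{l:rough},
\begin{equation}\label{e:long}
I(\gamma)\ge\tfrac c2\act(\gamma)+C+\kappa\qquad\text{for every long step }\gamma.
\end{equation}

\begin{lma}\label{l:short}
In case (I) there are no short steps for small $s$. In case (II) there is $\eta$ such that the following holds for all small $s$. Every short step has action at most $T_0+1$, and every short step $\gamma$ which is followed by another short step has $I(\gamma)\ge\kappa$.
\end{lma}

\begin{proof}
If $s_j\to0$, then any sequence of arcs for $B_{s_j}$ of action at most $T_0$ subconverges to a chord of $S$ with action in $[\epsilon,T_0]$. This proves the claim in case (I).

In case (II), passes have action $O(s)$ by Lemma \ref{l:model}\,(1), which gives the action bound. There are finitely many chords $a$ of action at most $T_0$, and they are transverse. So we can choose $\eta$ so small that for each of them $\Phi_aH_\eta$ is transverse to $H$ and
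\[
\ind(H,\Phi_aH_\eta)=\ind(H,\Phi_aH)=|a|-m+1.
\]
Suppose the last assertion fails for steps $\gamma_j$ with $s_j\to0$. After passing to a subsequence, the arc of $\gamma_j$ converges to a chord $a$, and the arc of the following step converges to a chord $a'$. The pass of $\gamma_j$ has start points converging to the end point of $a$, and end points converging to the start point of $a'$. These two points differ because $S$ is generic. Let $P_j$ be the image of $H_\eta$ along the arc of $\gamma_j$. Then $P_j\to\Phi_aH_\eta$. By Lemma \ref{l:sharp}, $I(\gamma_j)\ge|a|\ge\kappa$ for large $j$, a contradiction.
\end{proof}

\subsection{Summing the steps}

\begin{lma}\label{l:after}
For small $s$ the form $\alpha_s$ is uniformly positive, and every closed orbit of $\alpha_s$ that meets $B'_s$ has $\CZ_-\ge\kappa$.
\end{lma}

\begin{proof}
Fix $\eta$ and $s$ as in Lemma \ref{l:short}, and put $c'=\min\bigl(\frac c2,\frac1{T_0+1}\bigr)$. Consider consecutive steps $\gamma_1,\dots,\gamma_r$ which form either a segment or a closed orbit. In the closed case we order them cyclically. In the case of a segment we set $\gamma_r$ aside if it is short. Divide the remaining steps into groups of three kinds:
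\begin{itemize}
\item a single short step that is followed by a short step;
\item a short step together with a long step that follows it;
\item a single long step that is not in a group of the second kind.
\end{itemize}
Let $A$ be the total action of a group. For the first kind, Lemma \ref{l:short} gives $I\ge\kappa\ge1\ge c'A$. For the other two kinds, Lemma \ref{l:rough} and \eqref{e:long} show that the sum of $I$ over the group is at least $\frac c2A+\kappa$. So every group contributes at least $\max(\kappa,c'A)$. A step that was set aside contributes at least $c'\act(\gamma_r)-C$. By \eqref{e:super}, the concatenation $\gamma$ satisfies
\begin{equation}\label{e:total}
\ind(\ell,\Phi_\gamma\ell)\ \ge\ \sum_{i=1}^r I(\gamma_i)\ \ge\
\begin{cases}
\kappa&\text{for a closed orbit},\\
c'\act(\gamma)-C&\text{for a segment}.
\end{cases}
\end{equation}

A closed orbit that meets $B'_s$ either lies in $B'_s$ or is a cyclic sequence of steps. In the first case we are in case (I), and Lemma \ref{l:model}\,(1) applies. In the second case $\CZ_-\ge\kappa$ by \eqref{e:total} and Lemma \ref{l:ind}\,(5).

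Finally, cut an arbitrary segment at its first and last points on a top face, if there are any. The middle part is a sequence of steps. The rest consists of at most four pieces, each contained either in $B'_s$ or in the closure of $Y\setminus B_s$. On each part $\rho$ is bounded below by a fixed increasing affine function of the action. For the middle part this follows from \eqref{e:total} and \eqref{e:rho}. For the other pieces it follows from Lemma \ref{l:model}\,(2) and the uniform positivity of $\alpha$. Here $s$ is fixed, so changing phase functions only changes the constants. By superadditivity, $\alpha_s$ is uniformly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:leg}]
Non-degenerate forms are dense. By Lemmas \ref{l:open} and \ref{l:generic} we may therefore assume that $\Lambda$ is generic. Apply Lemma \ref{l:after} in case (II). A closed orbit that does not meet $B'_s$ is a closed orbit of $\alpha$ with the same index, so it has $\CZ_-\ge\nu$.
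\end{proof}

\section{Reeb chords of loose spheres}\label{S:loose}
This section contains the proof of Theorem \ref{t:loose}. Recall from \cite{M} that a \emph{formal Legendrian embedding} is a smooth embedding $f$ together with a homotopy $G_u$, $0\le u\le1$, of injective bundle maps over $f$, such that $G_0=df$ and $G_1$ has Lagrangian image in $\xi$. Murphy's theorem \cite[Theorem 1.2]{M} states that two loose Legendrian embeddings of dimension at least $2$ which are formally isotopic are Legendrian isotopic.

\subsection{A staircase}
Consider $J^1(\R^m)$ with coordinates $(a,b,z)$ and contact form $dz-b\cdot da$. Identify its contact planes with $(\R^{2m},da\wedge db)$. We grade Lagrangians transverse to the vertical plane $\{da=0\}$ by continuity from $\R^m=\{db=0\}$, and call them \emph{graphs}. Any two graphs satisfy
\begin{equation}\label{e:graphs}
\ind(\ell,\ell')\ge-m,
\end{equation}
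as one sees by shearing $\ell$ to $\R^m$ and diagonalizing $\ell'$.

The following model consists of zig-zags along the boundary of a domain of Euler characteristic zero, as in the stabilizations of \cite{M,L}.

\begin{lma}\label{l:stair}
Let $m\ge2$. For each $M\ge1$ there is a graded Legendrian $L\subset J^1(\R^m)$ with the following properties.
\begin{enumerate}
\item Outside a compact set $L$ is the graded zero section, and $L$ is formally isotopic to the zero section by a compactly supported formal isotopy.
\item Over a neighborhood of $a=0$, $L$ consists of one sheet $\{b=0,\ z=z_0\}$, with graded tangent plane $\R^m[-2M]$.
\item Every Reeb chord of $L$ has degree at least $1$.
\end{enumerate}
\end{lma}

\begin{proof}
We first construct a Legendrian curve $\Gamma(r)=(a(r),b(r),z(r))$ in $J^1(\R)$. Choose $a$ so that $a(r)=r$ for $r\notin(0,1)$ and $a((0,1))\subset(0,1)$. Require also that $a'$ has exactly $2M$ zeros, all simple, at which $a$ takes distinct values. Choose a smooth $\beta\ge0$ which is positive exactly on $(0,1)$, and set
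\[
b=\beta a',\qquad z(r)=\int_0^r\beta\,(a')^2,\qquad z_0=z(1).
\]
The function $z$ is strictly increasing on $[0,1]$, and $b'=\beta a''\neq0$ at the zeros of $a'$. So $\Gamma$ is an embedding.

The vector $(a',b')$ is vertical exactly at the zeros of $a'$. It turns clockwise there, since $a'b''-b'a''=-\beta(a'')^2<0$. Number the components of $\{a'\neq0\}$ in increasing order by $j=0,\dots,2M$. On the $j$-th component the graded tangent line is then a graph shifted by $[-j]$.

Consider a chord from $\Gamma(r_-)$ to $\Gamma(r_+)$. Since $z$ is non-decreasing, $r_-<r_+$. The points of $\Gamma$ with $b=0$ have distinct $a$-coordinates, so $b(r_-)=b(r_+)\ne0$. Hence $a'$ has the same sign at $r_-$ and $r_+$. Since $a$ is injective on each component, the numbers $j_\pm$ of the components containing $r_\pm$ satisfy
\begin{equation}\label{e:gap}
j_+-j_-\ge2.
\end{equation}

Let $U\subset\R^m$ be a domain diffeomorphic to $S^1\times D^{m-1}$. Write it as the union of a collar $[0,1]\times\pa U$, with coordinate $r$ increasing inwards, and a smaller copy $U_1$ that has $0$ in its interior. Over the collar, $J^1(\R^m)$ is $J^1([0,1])\times T^*\pa U$. Define $L$ to be the zero section outside $U$, the product of $\Gamma$ and the zero section of $T^*\pa U$ over the collar, and $\{b=0,\ z=z_0\}$ over $U_1$. Changes of coordinates in the base preserve graphs and their gradings. So (2) holds, and by \eqref{e:degree}, \eqref{e:graphs}, and \eqref{e:gap} every chord has degree at least
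\[
-m+(j_+-j_-)+m-1\ge1.
\]

It remains to construct the formal isotopy. Choose $\zeta$ equal to $0$ for $r\le0$ and to $z_0$ for $r\ge1$, with $\zeta'>0$ on $(0,1)$. Interpolate linearly from $\Gamma$ to $(r,0,\zeta(r))$; all these curves are embedded, by the monotonicity of the last coordinate. Then scale $\zeta$ to zero. This gives an isotopy $\Gamma_t$, $0\le t\le1$, from $\Gamma$ to the axis. As above, it defines a compactly supported smooth isotopy $f_t$ from $L$ to the zero section.

Let $v_t(r)\in\R^3\setminus\{0\}$ be the coefficients of $\Gamma_t'(r)$ in the frame $(\pa_a+b\pa_z,\ \pa_b,\ \pa_z)$. Then $v_0(r)\in\R^2\times\{0\}$, and $v_t(r)=(1,0,0)$ if $t=1$ or $r\notin(0,1)$. Over the collar, let $G_u$ take $\pa_r$ to the vector along $f_t$ with coefficients $v_{t(1-u)}(r)$, and let it be the identity on $T\pa U$. Elsewhere let $G_u=df_t$. This makes $f_t$ a formal Legendrian isotopy. It ends at the zero section with a formal structure which we still have to make trivial.

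Since $\chi(U_1)=0$, the field $\pa_r$ extends to a nowhere zero vector field $e$ on $U$. Choose a metric which is a product on the collar and has $|e|=1$, and let $e^\flat$ be the dual covector. Along the zero section, $TJ^1(\R^m)=T\R^m\oplus T^*\R^m\oplus\R\pa_z$. For a continuous function $g\colon U\to[0,1]$ that vanishes on $\pa U$, let $G^g_u$ be the identity on $e^\perp$ and put
\[
G_u^g(e)=v^1e+v^2e^\flat+v^3\pa_z,\qquad\text{where }(v^1,v^2,v^3)=v_{1-u}(g).
\]
Outside $U$ let $G^g_u$ be the inclusion. These maps are injective, $G_0^g$ is the inclusion, and $G^g_1$ has Lagrangian image in $\xi$. The formal structure reached above is $G^g$, where $g=r$ on the collar and $g=1$ on $U_1$. The family $G^{tg}$, $0\le t\le1$, joins it to the trivial structure $G^0$. This proves (1).
\end{proof}

\subsection{Inserting the staircase}

\begin{proof}[Proof of Theorem \ref{t:loose}]
Let $\Lambda$ be the loose sphere. By Lemma \ref{l:generic} we may assume that it is generic. By uniform positivity and \eqref{e:rho}, its chords of degree at most $0$ have bounded action. So there are finitely many of them, say $\gamma_1,\dots,\gamma_l$. Let $o_i$ be the end point of $\gamma_i$. No chord starts at $o_i$, and $\gamma_i$ is the only chord that ends there. Choose $M$ with $|\gamma_i|+2M\ge1$ for all $i$, and take $L$ from Lemma \ref{l:stair}.

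Choose disjoint Darboux charts centered at the points $o_i$, in which $\alpha=dz-b\cdot da$ and $\Lambda$ is the graded zero section. The plane $\Phi_{\gamma_i}T\Lambda$ is transverse to $\R^m$. We make it vertical by a further change of coordinates
\[
(a,b,z)\mapsto\bigl(a+Ab,\ b,\ z+\tfrac12 b\cdot Ab\bigr)
\]
with $A$ symmetric; such maps preserve $\alpha$ and the zero section. Let $D_s(a,b,z)=(sa,sb,s^2z)$. For small $s$, define $\Lambda_s$ by replacing the zero section with $D_s(L)$ in each chart.

By Lemma \ref{l:stair}\,(1), $\Lambda_s$ is formally isotopic to $\Lambda$. A compact loose chart meets $\Lambda$ in a disk, and isotopies of $\Lambda$ extend to contact isotopies of $Y$. So $\Lambda$ has a compact loose chart that avoids the points $o_i$. For small $s$ it is also a loose chart of $\Lambda_s$. By Murphy's theorem, $\Lambda_s$ is Legendrian isotopic to $\Lambda$.

We claim that for small $s$ all chords of $\Lambda_s$ have degree at least $1$. Otherwise there are $s_j\to0$ and chords $d_j$ of $\Lambda_{s_j}$ with $|d_j|\le0$. The map $D_s$ acts on the contact planes as a scalar, so the phase of $T\Lambda_s$ is bounded independently of $s$. By uniform positivity and \eqref{e:rho}, the actions of the $d_j$ are bounded. Thus a subsequence converges either to a point of $\Lambda$ or to a chord $d$ of $\Lambda$.

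Suppose the limit is a point. It is one of the $o_i$, since $\Lambda$ has no arbitrarily short chords. For large $j$ the chord $d_j$ then lies in the chart and is a chord of $D_{s_j}(L)$. This contradicts Lemma \ref{l:stair}\,(3).

Suppose the limit is a chord $d$. It does not start at any $o_i$, so $\Lambda_{s_j}$ agrees with $\Lambda$ near its start point. If it does not end at any $o_i$ either, then $d$ is none of the $\gamma_i$. Then $|d_j|\ge|d|\ge1$ for large $j$, a contradiction.

The remaining case is $d=\gamma_i$. Flow a small neighborhood in $\Lambda$ of the start point of $\gamma_i$ for time $\act(\gamma_i)$. The result is a Legendrian disk through $o_i$ with vertical tangent plane there, and on it $|a|=O(|b|^2)$. The Reeb field in the chart is $\pa_z$. So the end point $D_{s_j}(a_j,b_j,z_j)$ of $d_j$, where $(a_j,b_j,z_j)\in L$, has the same $(a,b)$-coordinates as a point of this disk. Since $b$ is bounded on $L$, we get $s_j|a_j|=O(s_j^2)$, and hence $a_j\to0$. By Lemma \ref{l:stair}\,(2), for large $j$ the graded tangent plane at the end of $d_j$ is $\R^m[-2M]$. Then \eqref{e:degree} and lower semicontinuity give $|d_j|\ge|\gamma_i|+2M\ge1$. This contradiction proves the claim.
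\end{proof}

\section{Flexible cobordisms}\label{S:proofs}
We now combine the results above. A flexible Weinstein cobordism is a composition of subcritical handle attachments and of critical handle attachments along links in which each component is loose in the complement of the others \cite{CE}. Such a component stays loose after surgery on other components. We may therefore attach the handles one at a time, each critical handle along a loose sphere.

\begin{proof}[Proof of Theorem \ref{t:surgery}]
By induction it suffices to treat one handle, say of index $k$, attached to a manifold with a $\nu$-positive form $\alpha$. By Lemma \ref{l:open} we may take $\alpha$ non-degenerate. An isotopy of the framed attaching sphere through isotropic spheres does not change the resulting graded contact manifold.

If $k=0$, we add a standard sphere and use Remark \ref{r:sphere}. If $0<k<n$, we use Lemma \ref{l:generic} to remove all chords of the attaching sphere, and apply Lemma \ref{l:after} in case (I) with the grading given by $W$. The form $\alpha_s$ is uniformly positive. Its closed orbits that meet $B'_s$ have $\CZ_-\ge n-k+1$, and the others are orbits of $\alpha$. If $k=n$, we apply Theorem \ref{t:loose} to the attaching sphere and then Theorem \ref{t:leg} with $\kappa=1$.
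\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:surgery} with $Y_-=\emptyset$ gives a $1$-positive form on $\pa W$. By Lemma \ref{l:open} it stays $1$-positive after a small perturbation that makes it non-degenerate. Then $\CZ\ge1$ for all closed orbits, and the linear lower bound is \eqref{e:CZrho}. The form is index-positive because $\CZ+n-3\ge n-2>0$. A non-degenerate form has finitely many orbits of bounded action, so by the linear bound there are finitely many of each index.
\end{proof}

\begin{rmk}\label{r:sharp}
The symplectic homology of a flexible domain vanishes, and hence $SH_1^+(W)\cong H^n(W;\Z)$, see \cite{L}. For a non-degenerate form, $SH^+_*(W)$ is computed by a complex in which each orbit $\gamma$ contributes generators in degrees $\CZ(\gamma)$ and $\CZ(\gamma)+1$. So if $H^n(W;\Z)\ne0$, then every non-degenerate contact form on $\pa W$ has an orbit with $\CZ\le1$.
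\end{rmk}

\end{document}
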